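# Entanglement Spectrum of Hyperbolic Tensor Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the eigenvalues $\omega_m$ of the corner density matrix decay on the hyperbolic $(p,4)$ lattices. For the $q$-state Potts model with free or fixed boundary, we prove $\omega_m=\exp[-\Theta(m^\alpha)]$ with $\alpha=\operatorname{arccosh}(p-3)/\ln q$. The law holds for all $p\ge5$, all $q\ge2$ and every temperature, including the phase transition, uniformly in the lattice size. Hence the entanglement entropy is bounded, the tail of the spectrum determines $p$, and the bond dimension needed for a discarded weight $\eta$ is of order $(\ln 1/\eta)^{1/\alpha}$. For the Ising model the boundary field may have any strength. For clock models with $q\ge5$ we prove the law at high and low temperatures, and at all temperatures when $p$ is large.

## I. Introduction

The efficiency of a tensor network method depends on how fast the spectrum of a reduced density matrix decays. On the square lattice, the corner transfer matrices of off-critical integrable models give $\omega_m\sim\exp(-\mathrm{const}\cdot\ln^2m)$ [1,2]. At a critical point the entanglement entropy diverges with the lattice size.

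Hyperbolic lattices behave differently. Ueda, Krčmář, Gendiar and Nishino [3] adapted the corner transfer matrix renormalization group (CTMRG) to the $(5,4)$ lattice and saw a rapid decay even at the Ising transition. They asked for the structure of this spectrum and suggested a corner Hamiltonian with exponentially growing couplings. Later computations covered other lattices [4], found a small entanglement entropy [5], and described the decay as exponential [6] or very rapid [7].

Moško, Poláčková, Krčmář and Gendiar [8] formulated the vertex representation on the $(p,4)$ lattices. For Potts and clock models they concluded numerically that the entanglement entropy stays finite, that it distinguishes the geometries, and that a small bond dimension suffices because the eigenvalues decay exponentially. We know of no proof of these statements and of no earlier determination of the decay law.

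In this work we find the law and prove it. Its origin is simple. The $j$ innermost rings of the lattice supply $q^j$ states on a radial cut, while an excitation of ring $j$ costs an amount proportional to the length of that ring, which grows as $\lambda^j$. This suggests $-\ln\omega_m\asymp m^{\ln\lambda/\ln q}$, in the spirit of Wilson's separation of scales [9]. A proof must control the non-commuting couplings between rings, and must exclude an accumulation of low-lying states at a phase transition. We do the first by a contraction estimate in exterior powers and the second by percolation.

Section II defines the models and Sec. III the corner matrices. Section IV states the results, and Sec. V concludes. The proofs are given in Appendices A–D.

## II. Lattice Model

The $(p,4)$ lattice, $p\ge5$, is the tiling of the hyperbolic plane by regular right-angled $p$-gons. Its bonds form complete geodesics. A *half-plane* always means one closed side of such a geodesic.

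Ring 1 is the boundary of a central face. Ring $j+1$ is the outer boundary of the union of the faces touching ring $j$. As in Ref. [8], the finite lattice consists of rings $1,\dots,k$ and the bonds between them. A vertex either is a *corner*, with two outward bonds, or has one inward and one outward bond.

The spins $\sigma_i\in\{0,\dots,q-1\}$ have the Hamiltonian
$$
\mathcal H=-\sum_{\langle ij\rangle}I(\sigma_i,\sigma_j)-h\sum_iI(\sigma_i,0)-b\sum_{i\in\text{ring }k}I(\sigma_i,0),\tag{1}
$$
in units $J=k_B=1$. Here $I=\delta_{\sigma\sigma'}$ for the Potts model and $I=\cos[2\pi(\sigma-\sigma')/q]$ for the clock model. We take $0<T<\infty$, $0\le h<\infty$ and $0\le b\le\infty$. The boundary is *free* if $b=0$ and *fixed* if $b=\infty$.

The positive constants $c,C$, and the bounds implied by $O(1)$, may depend on $p,q,T,h,b$. They never depend on $k$ or on an eigenvalue index.

## III. Corner Representation

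### A. Recurrent scheme

A *ray* begins with an outward bond and continues straight outward. The rays beginning on one ring divide its exterior into wedges of two kinds. A *quadrant* lies between the two rays of a corner, called its *root*. A *strip* lies between consecutive rays that begin at adjacent vertices.

Give each bond the weight
$$
W(\sigma,\sigma')=\exp\Big\{\tfrac1T\big[I(\sigma,\sigma')+\tfrac h4I(\sigma,0)+\tfrac h4I(\sigma',0)\big]\Big\}.
$$
This matrix has positive entries. It is also positive definite, since $e^{I/T}$ has positive Fourier coefficients in both models.

Let $Q_d$ and $S_d$ be the partition functions of a quadrant and a strip spanning the outermost $d$ rings. We regard them as matrices indexed by the spins on the two rays, with weight $W(\sigma,\sigma')^{1/2}$ on each ray bond. The fields missing on ring $k$ are supplied by
$$
Q_1=\operatorname{diag}e^{hI(\sigma,0)/4T},\qquad S_1=FWF,\qquad F=\operatorname{diag}e^{(b+h/4)I(\sigma,0)/2T}.
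$$
For $b=\infty$ the last spin has a single state and we set $Q_1=S_1=1$. Thus $Q_k$ and $S_k$ have size $N_k=q^k$, or $N_k=q^{k-1}$ for the fixed boundary.

Put $n=p-4\ge1$. The innermost face of a quadrant has $n+1$ corners on the next ring, and that of a strip has $n$. Therefore
$$
Q_{d+1}=D\,[\mathbb 1_q\otimes S_d(Q_dS_d)^{n+1}]\,D,\qquad
S_{d+1}=D\,[W\otimes S_d(Q_dS_d)^{n}]\,D,\tag{2}
$$
where $D$ is the diagonal matrix containing the weight of the first ray bond. These are the fusion relations of Refs. [3,4], written with bond weights. By induction, $Q_d$, $S_d$ and
$$
M_d=S_d^{1/2}Q_dS_d^{1/2}
$$
are positive definite.

The quadrants rooted on the next ring inside a wedge are its *children*. Three geometric facts will be needed:

- A strip has at least one child, and a quadrant has at least two.
- Children are disjoint from each other and from the rays of their parent.
- Two consecutive children of a quadrant, with the strip between them, form a half-plane. So every infinite quadrant contains a half-plane.

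### B. Spectral quantities

Let $\mathcal C_k$ be the untruncated vertex corner matrix of Ref. [8]. For every $N\ge3$, both $\operatorname{Tr}\mathcal C_k^N$ and $\operatorname{Tr}(Q_kS_k)^N$ are the partition function of $N$ corner sectors glued cyclically. Hence $\mathcal C_k$ and $M_k$ have the same nonzero eigenvalues. The density matrix $\mathcal C_k^p/\operatorname{Tr}\mathcal C_k^p$ therefore has the spectrum of
$$
\rho_k=M_k^p/\mathcal Z_k,\qquad \mathcal Z_k=\operatorname{Tr}M_k^p .
$$
This spectrum is positive for odd $p$ too, and it does not depend on the shape of the cut. We do not apply the numerical symmetrization used in Ref. [8] for odd $p$.

Write the eigenvalues as $\omega_1\ge\omega_2\ge\dots$, suppressing $k$. Define
$$
\mathcal E_k=-\sum_m\omega_m\ln\omega_m,\qquad
\varepsilon_k(m)=\ln\frac{\omega_1}{\omega_m},\qquad
\bar\varepsilon_k(m)=\frac1m\sum_{i\le m}\varepsilon_k(i).
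$$
The growth rate of the rings and the decay exponent are
$$
\lambda=p-3+\sqrt{(p-2)(p-4)},\qquad \alpha=\frac{\ln\lambda}{\ln q}.\tag{3}
$$

## IV. Results

We proceed in three steps:

- **A.** Reduce the decay law to a bound on the largest eigenvalue.
- **B.** Establish this bound for the spin models.
- **C.** Deduce the required bond dimension.

### A. $(p,4)$ lattices

**Theorem 1.** *For both models and all parameters of Sec. II, the following hold.*

*(a) For $m\le N_k$,*
$$
\bar\varepsilon_{k+2}(q^2m)-(2p-6)\,\bar\varepsilon_{k+1}(qm)+\bar\varepsilon_k(m)=O(1).
$$

*(b) For $m\le N_k$, we have $\varepsilon_k(m)\le Cm^\alpha$.*

*(c) The conditions $\sup_k\mathcal E_k<\infty$ and $\inf_k\omega_1>0$ are each equivalent to the law*
$$
c\,e^{-Cm^\alpha}\le\omega_m\le C\,e^{-cm^\alpha}\qquad\text{for all }k\text{ and all }1\le m\le N_k.\tag{4}
$$

Part (a) is a discrete scale invariance of the spectrum. Its characteristic roots are $\lambda^{\pm1}$, and its error stays bounded however large $m$ is. The proof, in Appendix A, uses only Eq. (2). It applies to any positive definite bond weight with positive entries.

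### B. Multi-state spin models

**Theorem 2.** *For the Potts model with any $p\ge5$, $q\ge2$, $T>0$ and $h\ge0$, the law (4) holds in each of these cases:*

1. *The boundary is free or fixed.*
2. *The field $b\ge0$ is arbitrary, and $q=2$ or $q<2p-8$.*
3. *The field $b\ge0$ is arbitrary, $h=0$, and the bulk magnetization under the fixed boundary vanishes.*

Cases 1 and 2 include the transition temperature and need no knowledge of the order of the transition. The proof occupies Appendices B and C.

**Theorem 3.** *For the clock model there is $T_0(q)>0$ such that, for all $p\ge5$ and $h,b\ge0$, the law (4) holds if $T\le T_0(q)$ or $(p-3)e^{-4/T}>1$. In particular, it holds at every temperature when $p>3+e^{4/T_0(q)}$.*

This is proved in Appendix D. For $q\le4$, Theorem 2 gives more. The clock models with $q=2,3$ are Potts models. For $q=4$ the model is a product of two Ising models, so $\omega_1$ is the square of the Ising value. Thus (4) holds for $q=2,4$ at all parameters.

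### C. Bond dimension

Wherever (4) holds, it has three consequences.

First, the von Neumann entropy and all Rényi entropies of positive order are bounded in $k$.

Second, every limit of the spectra as $k\to\infty$ satisfies
$$
\lim_{m\to\infty}\frac{\ln\ln(1/\omega_m)}{\ln m}=\alpha,\qquad p=3+\cosh(\alpha\ln q).
$$
The tail of the spectrum thus identifies the lattice without knowledge of the temperature. Since $\lambda$ is irrational, $\alpha\ne1$. The decay is faster than exponential if $q<\lambda$ and slower if $q>\lambda$. On the $(5,4)$ lattice, $\lambda=2+\sqrt3$, and Eq. (3) gives $\alpha\approx1.90,\ 1.20,\ 0.95,\ 0.60$ for $q=2,3,4,9$.

Third, the discarded weight $\sum_{i>m}\omega_i$ obeys bounds of the form (4) for $m<N_k$. The least bond dimension that keeps it below $\eta$ for all $k$ is therefore
$$
m(\eta)\asymp(\ln1/\eta)^{\ln q/\ln\lambda},\qquad\eta\to0.
$$
For the Ising model on the $(5,4)$ lattice the exponent is about $0.53$. The square-lattice spectra of Ref. [2] require $\exp[\Theta(\sqrt{\ln1/\eta})]$ states, even away from criticality.

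## V. Conclusion

We have obtained matching upper and lower bounds on the entanglement spectrum of hyperbolic tensor networks. The exponent depends only on the growth rate of the lattice and the number of spin states. In the cases of Theorems 2 and 3, this proves the finiteness of the entanglement entropy observed in Ref. [8] and replaces the empirical exponential decay by the law (4).

The theorems concern the exact corner matrix. They do not estimate the error accumulated by repeated truncation. The condition $\inf_k\omega_1>0$ remains open for Potts models with $0<b<\infty$ outside cases 2 and 3, and for clock models with $q\ge5$ outside Theorem 3. Theorem 1 holds there as well, so this condition is all that is missing.

## Appendix A: Extension of the spectrum

For a matrix $X$ with positive eigenvalues $\nu_1\ge\nu_2\ge\dots$, put
$$
L_m(X)=\frac1m\sum_{i\le m}\ln\nu_i .
$$
Let $\hat X$ denote the $m$-th exterior power of $X$. For positive definite $A,B$,
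$$
mL_m(AB^s)=\ln\|\hat A^{1/2}\hat B^s\hat A^{1/2}\|.
$$
We use three properties.

- $L_m(AB)$ increases with $A$ and with $B$ in the operator order, by the min–max principle.
- $L_m(AB^s)\le L_m(A)+sL_m(B)$ for $s\ge0$.
- $L_m(AB^s)$ is convex in $s$, since each $\langle\phi,\hat B^s\phi\rangle$ is log-convex.

Fix $k$. Enlarge all matrices of levels $d\le k$ to size $N_k$ by tensoring with an identity on the left. This multiplies each multiplicity at level $d$ by $q^{k-d}$.

**Lemma 1.** *Let $u_d=L_m(M_d)$ and $v_d=L_m(S_d)$ for the enlarged matrices. Uniformly in $d$, $k$ and $m\le N_k$,*
$$
u_{d+1}=(2n+1)u_d+2v_d+O(1),\qquad v_{d+1}=nu_d+v_d+O(1),\tag{A1}
$$
$$
L_m(Q_d)=u_d-v_d+O(1).\tag{A2}
$$

*Proof.* Drop the indices $m,d$ and mark level $d+1$ by a prime. Define the defect
$$
\delta=u+v-L(MS)\ge0 .
$$
We first prove the estimates with error $O(1+\delta)$, and then show that $\delta$ stays bounded.

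The matrix $W$ acts on the new spin, so it commutes with $M$ and $S$. Set
$$
X=DS^{1/2}W^{1/2}M^{n/2},\qquad A=W^{-1}M,\qquad
\tilde S=W^{1/2}S^{1/2}D^2S^{1/2}W^{1/2},
$$
and $G=X^TX=M^{n/2}\tilde SM^{n/2}$. Equation (2) reads $S'=XX^T$ and $Q'=XAX^T$. Hence $S'$, $Q'$, $M'$, $M'S'$ have the spectra of $G$, $AG$, $AG^2$, $AG^3$, respectively.

There is a constant $\kappa$, depending only on $W$, such that
$$
e^{-\kappa}S\le\tilde S\le e^\kappa S,\qquad e^{-\kappa}M\le A\le e^\kappa M.
$$
The function $\tau(s)=L(M^sS)$ is convex, with $\tau(0)=v$ and $\tau(1)=v+u-\delta$. Since $n\ge1$,
$$
\tau(n)-\tau(n-1)\ge u-\delta,\qquad v+n(u-\delta)\le\tau(n)\le v+nu.
$$
As $|L(G)-\tau(n)|\le\kappa$, we obtain $v'=nu+v+O(1+\delta)$.

Write $G=M^{1/2}G_-M^{1/2}$, where $G_-=M^{(n-1)/2}\tilde SM^{(n-1)/2}$. Let $\psi$ be a leading unit eigenvector of $\hat G$. Then $\|\hat G\|\le\|\hat G_-\|\langle\psi,\hat M\psi\rangle$, so
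$$
\tfrac1m\ln\langle\psi,\hat M\psi\rangle\ge L(G)-L(G_-)\ge u-\delta-2\kappa .
$$
Consider the convex function $f(s)=L(AG^s)-sL(G)$. Testing $\hat G^{s/2}\hat A\hat G^{s/2}$ on $\psi$ gives the lower bound in
$$
u-\delta-3\kappa\le f(s)\le u+\kappa\qquad(s\ge0).\tag{A3}
$$
The upper bound follows from $f(s)\le L(A)$. Now $u'=f(2)+2v'$ and $L(Q')=f(1)+v'$. This gives (A1), and (A2) at level $d+1$, with error $O(1+\delta)$.

Finally, convexity and (A3) yield
$$
\delta'=u'+v'-L(AG^3)=f(2)-f(3)\le\frac{f(0)-f(3)}3\le\frac{\delta+4\kappa}3 .
$$
At level 1 all the quantities are bounded independently of $k$ and $m$. Hence $\delta$ is bounded at every level. ∎

*Proof of Theorem 1.* Put
$$
x_d(m)=L_1(M_d)-L_m(M_d)\ge0,\qquad y_d(m)=L_1(S_d)-L_m(S_d)\ge0 .
$$
By Lemma 1,
$$
\begin{pmatrix}x_{d+1}\\y_{d+1}\end{pmatrix}=
\begin{pmatrix}2n+1&2\\n&1\end{pmatrix}
\begin{pmatrix}x_d\\y_d\end{pmatrix}+O(1).\tag{A4}
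$$
The matrix has trace $2p-6$ and determinant 1, so its eigenvalues are $\lambda^{\pm1}$. Counting multiplicities gives
$$
p\,x_{k-j}(q^jm)=\bar\varepsilon_{k-j}(m).\tag{A5}
$$
Part (a) follows from (A4), (A5) and the Cayley–Hamilton theorem.

(b) Take the least $j$ with $q^j\ge2m$, so that $\lambda^j\le Cm^\alpha$. Suppose $j<k$. Then $x_{k-j}(q^j)=y_{k-j}(q^j)=0$, and (A4) gives $\bar\varepsilon_k(q^j)\le C\lambda^j$. At least half of the terms in this average are no smaller than $\varepsilon_k(m)$, so $\varepsilon_k(m)\le2C\lambda^j$.

Suppose $j\ge k$. Let $g_d$ be the vector of logarithms of the condition numbers of $Q_d$ and $S_d$. Equation (2) implies, componentwise,
$$
g_{d+1}\le\begin{pmatrix}n+1&n+2\\n&n+1\end{pmatrix}g_d+O(1).
$$
This matrix also has eigenvalues $\lambda^{\pm1}$. Thus $\varepsilon_k(m)\le C\lambda^k\le C\lambda^j$.

(c) The law (4) bounds $\mathcal E_k$, and $\omega_1\ge e^{-\mathcal E_k}$ always holds. It remains to derive (4) from $\omega_1\ge c_0>0$. The lower bound is part (b).

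For the upper bound, let $(1,\beta)$ be the positive left eigenvector in (A4), and put $z_d=x_d+\beta y_d$. Then $z_{d+1}\ge\lambda z_d-C_1$ for some constant $C_1$. Jensen's inequality gives $\bar\varepsilon_d(m_0)\ge\ln(c_0m_0)$ whenever $m_0\le N_d$. Fix $m_0\ge q$ so large that
$$
\frac1p\ln(c_0m_0)\ge1+\frac{C_1}{\lambda-1}.
$$
For $qm_0\le m\le N_k$, choose $j\ge1$ with $q^jm_0\le m<q^{j+1}m_0$. Then $j<k$. At the index $q^jm_0$, Eq. (A5) shows that $z_{k-j}\ge1+C_1/(\lambda-1)$. Iteration gives $z_{k-1}\ge\lambda^{j-1}$, and one more step of (A4) gives $x_k\ge c\lambda^j-C$. Therefore, with new constants,
$$
\varepsilon_k(m)\ge\bar\varepsilon_k(q^jm_0)\ge cm^\alpha-C .
$$
Increasing $C$ covers $m<qm_0$. ∎

*Remark.* By (A2) and (A4),
$$
L_1(Q_k)-L_m(Q_k)=(n+1)x_{k-1}+y_{k-1}+O(1).
$$
So the same argument gives (4) for the weight-type density matrix $Q_k^4/\operatorname{Tr}Q_k^4$ of Ref. [3] whenever (4) holds for $\rho_k$.

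## Appendix B: Largest eigenvalue

Entanglement has been bounded through random-cluster mixing by Grimmett, Osborne and Scudo [10], and through decorrelation by Aizenman and Warzel [11]. Here we need decoupling only with positive probability.

Fix rays $r,r'$ beginning at non-adjacent vertices of ring 1. Let $\mu(\xi,\xi')$ be the joint distribution of their spins.

**Lemma 2.** *If $\mu(\xi,\xi')\ge\pi(\xi)\pi'(\xi')$ for nonnegative functions with total masses $|\pi|$ and $|\pi'|$, then $\omega_1\ge c|\pi||\pi'|$.*

*Proof.* We have $\mathcal Z_k\,\mu(\xi,\xi')=Y(\xi,\xi')Y'(\xi',\xi)$, where $Y,Y'$ are the two pieces of the cyclic product $(Q_kS_k)^p$. Put $a=\sqrt\pi$ and $a'=\sqrt{\pi'}$. The hypothesis and the Cauchy–Schwarz inequality give
$$
\mathcal Z_k(|\pi||\pi'|)^2\le\Big(\sum_{\xi,\xi'}a(\xi)a'(\xi')\sqrt{Y(\xi,\xi')Y'(\xi',\xi)}\Big)^2
\le\langle a,Ya'\rangle\langle a',Y'a\rangle .
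$$
The right side is at most $(\|Q_k\|\|S_k\|)^p|\pi||\pi'|$. By (A2) with $m=1$, $\|Q_k\|\|S_k\|\le C\|M_k\|$. Since $\omega_1=\|M_k\|^p/\mathcal Z_k$, the claim follows. ∎

For the Potts model we use the random-cluster measure $\phi_k$ [12]. Each bond is open (state 1) or closed (state 0). The fields are represented by bonds to a ghost vertex. The ghost cluster receives spin 0, and the other clusters receive independent uniform spins.

Call an event *$t$-increasing* if it is preserved when bonds are changed to state $t$. We use the following standard properties.

- **Positive association.** Given the states of any set of bonds, $t$-increasing events are positively correlated.
- **Monotonicity.** Their conditional probabilities increase when the given bonds are changed to state $t$.
- **Finite energy.** Given all other bonds, a lattice bond is open with probability between $\gamma/(\gamma+q)$ and $\gamma/(\gamma+1)$, where $\gamma=e^{1/T}-1$.

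A *1-path* is a path of open lattice bonds. A *0-path* is a dual path crossing only closed bonds. We regard both as plane curves. A *$t$-barrier* in a quadrant is a $t$-path within it that joins its root ($t=1$) or its innermost face ($t=0$) to ring $k$. A 0-barrier ends by crossing a bond of that ring.

**Lemma 3.** *Suppose that, for some $t$, each quadrant rooted on ring 2 has a $t$-barrier with probability at least $\theta$. Then $\omega_1\ge c\theta^4$.*

*Proof.* We use the usual planar exploration coupling; compare Ref. [13]. We may assume $k\ge4$, since $\omega_1\ge1/N_k$.

Choose children $K_1,K_2$ of the two wedges adjacent to $r$, and children $K_3,K_4$ of the two wedges adjacent to $r'$. Let $\mathcal A$ be the event that $K_1,K_2$ both have $t$-barriers. Define $\mathcal A'$ in the same way using $K_3,K_4$.

If $t=0$, condition on all lattice bonds touching rings 1 and 2 being closed. If $t=1$, condition on all spins of those rings being 0. The condition has probability at least $c$. Let $P$ be the resulting law of bonds and spins. It is again a random-cluster law, and $P(\mathcal A),P(\mathcal A')\ge\theta^2$ by monotonicity and positive association. Under $P$, two barriers together with the center cut the lattice into two conditionally independent sides.

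On $\mathcal A'$, find the barriers of $K_3,K_4$ nearest to $r'$ by searching from the side of $r'$. Then reveal all bonds and spins on that side. No bond beyond the barriers is examined. The conditional law $\tilde P$ on the other side equals $P$ conditioned on all revealed lattice bonds having state $t$.

By monotonicity we can sample $P$ and $\tilde P$ together, one bond at a time, so that a bond in state $t$ in the first sample is also in state $t$ in the second. Search the first sample for the barriers of $K_1,K_2$ farthest from $r$, starting from the far sides. If both exist, they are barriers in the second sample too. The unexplored sector containing $r$ then has the same conditional law in both samples, and we fill it identically, including its spins.

It follows that $\tilde P(\sigma_r=\xi)\ge P(\sigma_r=\xi,\mathcal A)$. Averaging over the data revealed near $r'$ gives
$$
\mu(\xi,\xi')\ge c\,P(\sigma_r=\xi,\mathcal A)\,P(\sigma_{r'}=\xi',\mathcal A').
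$$
Lemma 2 completes the proof. ∎

## Appendix C: Existence of barriers

By Lemma 3 and Theorem 1(c), Theorem 2 follows once barriers of one type exist with probability bounded below in $k$.

### 1. Free and fixed boundaries

Put $s=0$ for the free boundary and $s=1$ for the fixed one. *Boundary condition $s$* on a finite region means that its exterior is deleted ($s=0$) or wired to the ghost ($s=1$). As the region grows, these measures converge monotonically to a measure $\Phi$ invariant under all lattice symmetries [12]. In particular, an $s$-barrier is at least as likely under $\phi_k$ as under $\Phi$.

All half-planes are congruent, so one of two cases occurs.

**Case I: under $\Phi$, a half-plane contains an infinite $s$-path with positive probability.** Every quadrant contains a half-plane. By finite energy, the infinite path can be joined within the quadrant to its root or innermost face, still with positive probability. This produces $s$-barriers with probability bounded below in $k$.

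**Case II: almost surely, no half-plane contains an infinite $s$-path.** We construct barriers of type $t=1-s$ by a branching argument.

For a quadrant $K$, define the following objects.

- Its two *successors* are the leftmost children of its two leftmost children.
- $K^*$ is the rightmost child of its rightmost child. It lies to the right of both successors.
- $B(K)$ is the closed part of $K$ from its root out to the ring on which the successors are rooted.

Call $K$ *frozen* if all lattice bonds meeting $B(K)$ have state $t$. No $s$-path then meets $B(K)$. This event has probability at least some $c_1>0$, whatever the other bonds are.

Call $K$ *good* if no $s$-path joins $B(K)$ to the boundary of the radius-$R$ ball around its root while avoiding the interior of $K^*$. Both events are $t$-increasing.

Since $K^*$ contains a half-plane, an infinite path avoiding its interior lies in the opposite half-plane. Hence $\Phi(K\text{ is good})\to1$ as $R\to\infty$. Choose a radius for which this probability exceeds $7/8$. The same event has probability at least $3/4$ under boundary condition $s$ on a sufficiently large ball. Take the radius of that ball as $R$, which only enlarges the event. By monotonicity, $K$ is now good with probability at least $3/4$, *whatever the bonds outside the ball are*. One $R$ serves all quadrants, since they are congruent.

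A *route* is a sequence $K_0,K_1,\dots$ in which each term is a successor of the preceding one. Fix $\ell>2R$. Call $K_0,\dots,K_\ell$ *accepted* if

- $K_i$ is frozen for $i<R$ and for $\ell-R\le i<\ell$;
- $K_i$ is good for $R\le i<\ell-R$.

Children avoid their parent's rays, so the root of $K_i$ is at distance at least $2i$ from the rays of $K_0$. The balls just used therefore lie strictly inside $K_0$. They also end before the ring on which $K_\ell$ is rooted.

Let $E(K_0)$ be the set of bonds needed to test all $2^\ell$ routes from $K_0$. Impose the least favorable boundary condition, $s$, outside this set. By positive association, the expected number of accepted routes is at least
$$
2^\ell c_1^{2R}(3/4)^\ell .
$$
Choose $\ell$ so that this exceeds 1.

Start from a quadrant $K$ rooted on ring 2, and repeat the test at the end of every accepted route. The sets $E(K_\ell)$ of different endpoints lie in disjoint parent quadrants. Each overlaps the previously tested bonds only in bonds meeting $B(K_{\ell-1})$, which acceptance has already put in state $t$. By monotonicity, the exploration dominates a supercritical Galton–Watson process.

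Continue as long as the tested bonds avoid ring $k$. Then extend one surviving route to ring $k$ by requiring its boundedly many remaining quadrants to be frozen. With probability bounded below in $k$, we obtain a route to ring $k$ in which every quadrant is frozen or good. The balls of the good quadrants avoid the rays of $K$.

On this event, no $s$-path in $K$ joins its left and right rays. Indeed, $\bigcup_iB(K_i)$ is connected and runs from the root to ring $k$. It separates the left ray from the right ray and from the interior of every $K_i^*$. Follow a supposed crossing from the left until it first meets some $B(K_i)$. This $K_i$ cannot be frozen. The piece followed so far, reversed, leaves the ball of $K_i$ without entering the interior of $K_i^*$. So $K_i$ is not good either, a contradiction.

Planar duality now gives a $t$-barrier in $K$. This proves case 1 of Theorem 2.

The construction in Case II never used the value of $b$. If $h=0$ and the magnetization under the fixed boundary vanishes, the wired measure has no infinite open cluster [12]. Case II then applies with $s=1$ for every $b$, which proves case 3.

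### 2. Arbitrary boundary field

By finite energy, the open bonds dominate independent percolation of density $\gamma/(\gamma+q)$. The closed bonds dominate independent dual percolation of density $1/(\gamma+1)$.

On a vertex-transitive hyperbolic tiling, supercritical independent percolation has infinite clusters in every half-plane [14, Sec. 4]. The role of half-plane percolation goes back to Lalley [15]. The argument of Case I therefore applies as soon as either comparison process is supercritical.

The percolation threshold of a graph with edge isoperimetric constant $\iota$ is at most $1/(1+\iota)$ [16]. Häggström, Jonasson and Lyons [17] computed these constants and used them in similar comparisons. For our lattice and its dual they are
$$
\iota=2\sqrt{\frac{p-4}{p-2}},\qquad \iota^*=\sqrt{(p-2)(p-4)}.
$$
It thus suffices that $\gamma>q/\iota$ or $\gamma<\iota^*$. One of these always holds if $q<\iota\iota^*=2p-8$. For $q=2$, only the point $p=5$, $\gamma=\sqrt3$ remains.

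To treat it, consider the following tree, which exists for every $p\ge5$. From a corner, follow either ray for any positive number of steps and then take one step to the right along the ring. Also allow one step along the right ray followed by one step to the left. Every such move ends at a corner.

No corner is reached twice. A right step reaches a corner whose left neighbor is not a corner, and that neighbor lies on the ray of a unique corner. The left step reaches a corner whose left neighbor is a corner. Moves from different corners use different bonds.

At bond density $\zeta$, the corners reached by open moves form a branching process with mean
$$
\frac{2\zeta^2}{1-\zeta}+\zeta^2 .\tag{C1}
$$
At $\zeta=\sqrt3/(2+\sqrt3)$ this equals $27-15\sqrt3$, which exceeds 1 because $26^2>675$. The open process is therefore supercritical. This proves case 2 and completes Theorem 2. ∎

## Appendix D: Clock models

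We have
$$
\omega_1\ge\operatorname{Tr}\rho_k^2=\operatorname{Tr}M_k^{2p}/\mathcal Z_k^2 .
$$
The numerator is the partition function of the double cover of the lattice, branched at the central face. We bound it below by cutting and regluing two independent copies, using the exchange idea of disagreement percolation [18]. Write $w=e^{I/T}$ for the bond weight without fields.

### 1. High temperature

Split $w=(w-e^{-1/T})+e^{-1/T}$, and *mark* a bond when the second term is chosen. Given the spins, the marks are independent and have probability at least $e^{-2/T}$.

Suppose a dual path from the central face to the exterior crosses only bonds marked in both copies. Take the first such path in a fixed order, and reconnect its bonds crosswise between the copies. The result is a marked configuration of the double cover with the same weight. The map is injective, because the doubly marked bonds, and hence the path, can be read from the image. So $\operatorname{Tr}\rho_k^2$ is at least the probability that such a path exists.

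The innermost face of a strip borders the innermost faces of $p-3$ strips on the next ring. These faces form a $(p-3)$-ary dual tree. The required probability is thus bounded below when $(p-3)e^{-4/T}>1$.

### 2. Low temperature

Suppose the spins of the two copies agree along a path from ring 1 to ring $k$. Cutting along the first such path and regluing crosswise is again injective and preserves the weight. It suffices to bound the probability of this event.

Condition a chosen spin of ring 1 to be 0 in both copies, at a constant cost. Let $w_0$ be the smallest eigenvalue of $w$. Split $w=(w-w_0\delta_{\sigma\sigma'})+w_0\delta_{\sigma\sigma'}$, and now mark the bonds carrying the second term. Both terms have nonnegative entries and nonnegative Fourier coefficients. So do the field factors and the pinning.

Fix the other marks and remove one bond $\langle ij\rangle$. Fourier expansion gives
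$$
\langle\delta_{\sigma_i\sigma_j}\rangle=\frac1q\sum_{a=0}^{q-1}\big\langle e^{2\pi \mathrm{i}a(\sigma_i-\sigma_j)/q}\big\rangle\ge\frac1q .
$$
The first term of the splitting is positive semidefinite, so its entries are at most its diagonal value $e^{1/T}-w_0$. The bond is therefore marked with conditional probability at least
$$
\frac{w_0}{w_0+q(e^{1/T}-w_0)} .
$$
This tends to 1 as $T\to0$, since $w_0e^{-1/T}\to1$. Choose $T_0(q)$ so that its square is at least $1/2$ for all $T\le T_0(q)$.

The doubly marked bonds then dominate independent percolation of density $1/2$, for which (C1) equals $5/4$. With probability bounded below, they join the chosen spin to ring $k$. Both copies have spin 0 along this path. Thus $\inf_k\omega_1>0$ in both regimes, and Theorem 1(c) proves Theorem 3. ∎

## References

1. I. Peschel, M. Kaulke and Ö. Legeza, *Density-matrix spectra for integrable models*, arXiv:cond-mat/9810174.
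2. K. Okunishi, Y. Hieida and Y. Akutsu, Phys. Rev. E **59**, R6227 (1999).
3. K. Ueda, R. Krčmář, A. Gendiar and T. Nishino, J. Phys. Soc. Jpn. **76**, 084004 (2007).
4. R. Krčmář, A. Gendiar, K. Ueda and T. Nishino, J. Phys. A **41**, 125001 (2008).
5. T. Iharagi, A. Gendiar, H. Ueda and T. Nishino, J. Phys. Soc. Jpn. **79**, 104001 (2010).
6. A. Gendiar, R. Krčmář, S. Andergassen, M. Daniška and T. Nishino, *Weak correlation effects in the Ising model on triangular-tiled hyperbolic lattices*, arXiv:1205.3850.
7. K. Okunishi and T. Nishino, *Holographic analysis of boundary correlation functions for the hyperbolic-lattice Ising model*, arXiv:2407.14689.
8. M. Moško, M. Poláčková, R. Krčmář and A. Gendiar, *Vertex Representation of Hyperbolic Tensor Networks*, arXiv:2406.03426.
9. K. G. Wilson, Rev. Mod. Phys. **47**, 773 (1975).
10. G. Grimmett, T. Osborne and P. Scudo, arXiv:0704.2981 and arXiv:1906.11954.
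11. M. Aizenman and S. Warzel, *Entanglement entropy bounds for pure states of rapid decorrelation*, arXiv:2406.10194.
12. G. Grimmett, *The Random-Cluster Model* (Springer, 2006). For external fields, see also M. Biskup, C. Borgs, J. T. Chayes and R. Kotecký, J. Math. Phys. **41**, 1170 (2000).
13. K. S. Alexander, *On weak mixing in lattice models*, Probab. Theory Relat. Fields **110**, 441 (1998).
14. I. Benjamini and O. Schramm, *Percolation in the hyperbolic plane*, J. Amer. Math. Soc. **14**, 487 (2001).
15. S. P. Lalley, *Percolation on Fuchsian groups*, Ann. Inst. H. Poincaré Probab. Statist. **34**, 151 (1998).
16. I. Benjamini and O. Schramm, Electron. Commun. Probab. **1**, 71 (1996).
17. O. Häggström, J. Jonasson and R. Lyons, Ann. Probab. **30**, 443 (2002).
18. J. van den Berg, Commun. Math. Phys. **152**, 161 (1993).
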